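\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Levi forms and strong hypercontractivity]{Levi forms of Schatten norms and strong hypercontractivity on non-commutative holomorphic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification (2020):} 46L53, 47A30, 32M15, 32U05}
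\thanks{{\it Key words}: strong hypercontractivity, $q$-Gaussian algebras, Levi form, logarithmic Sobolev inequality, complex uniform convexity}

\begin{abstract}
Let $\mathcal H_q$ be the algebra of holomorphic polynomials in a $q$-circular system, where $-1\le q<1$. For $1\le p\le r<\infty$ and $r\ge2$, we show that the Ornstein--Uhlenbeck semigroup on $\mathcal H_q$ is a contraction from $L^p$ to $L^r$ exactly when $e^{-2t}\le p/r$. This proves a conjecture of T.~Kemp \cite{Kem05}, who obtained the case where $p=2$ and $r$ is an even integer. The proof rests on a sharp estimate for the Levi form of a Schatten norm. The same estimate gives the best constant in the complex uniform convexity inequality for the Schatten classes with $1\le p\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $-1\le q<1$ and let $G_1,G_1',G_2,G_2',\dots$ be standard $q$-Gaussian operators, with vacuum trace $\tau$ (cf.\ \cite{BKS97}). They generate a Clifford algebra for $q=-1$, they are free semicircular elements for $q=0$, and they become independent real Gaussian variables in the limit $q\to1$. The role of the holomorphic polynomials is played by the unital algebra $\mathcal H_q$ generated, without taking adjoints, by the operators
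$$Z_j=(G_j+iG_j')/\sqrt2 .$$
It carries the norms $\|f\|_p=(\tau|f|^p)^{1/p}$. The number operator $N$ multiplies a monomial in the $Z_j$ by its degree. Thus the Ornstein--Uhlenbeck semigroup acts on $\mathcal H_q$ by dilations, $e^{-tN}f(Z)=f(e^{-t}Z)$.

On the whole $q$-Gaussian algebra, and for $1<p\le r<\infty$, the operator $e^{-tN}$ is a contraction from $L^p$ to $L^r$ if and only if $e^{-2t}\le (p-1)/(r-1)$. This is due to Nelson \cite{Nel73} in the classical case, to Carlen and Lieb \cite{CaLi93} for $q=-1$, and to Biane \cite{Bia97} in general. In the classical case Janson \cite{Jan83} found that holomorphic functions contract sooner, namely once $e^{-2t}\le p/r$. This property is called {\it strong hypercontractivity}.

Kemp \cite{Kem05} proved strong hypercontractivity on $\mathcal H_q$ when $p=2$ and $r$ is an even integer. In the introduction of that paper he conjectured it for all $2\le p\le r<\infty$. Kr\'olak \cite{Kro10} treated $p=2$ and all real $r\ge2$ for $q=-1$ and a single generator. To our knowledge the other cases have remained open. We prove the conjecture, in a larger range of exponents (Thm.~\ref{MAIN}).

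\medskip\noindent
{\bf Theorem.} {\it Let $-1\le q<1$, and let $1\le p\le r<\infty$ with $r\ge2$. Then
$$\|e^{-tN}f\|_r\le\|f\|_p\ \ \text{for all }f\in\mathcal H_q\qquad\text{if and only if}\qquad e^{-2t}\le p/r .$$}

For $q=-1$ neither of the bounds $p\ge1$ and $r\ge2$ can be lowered (Rem.~\ref{RANGE}). The theorem also holds for the mixed $q_{jk}$-Gaussian systems of \cite{BoSp94}. It has the following consequences (Cor.~\ref{CONSEQ}). In the first one, the constant is half the optimal constant for the whole $q$-Gaussian algebra.

\medskip\noindent
{\bf Corollary.} {\it Let $f\in\mathcal H_q$.
\begin{itemize}
\item[(i)] If $\|f\|_2=1$, then $\tau(|f|^2\log|f|^2)\le\tau(f^*Nf)$.
\item[(ii)] If $f$ is homogeneous of degree $m$, then $\|f\|_r\le(r/p)^{m/2}\|f\|_p$ for $p$ and $r$ as above.
\end{itemize}}

\medskip
Our starting point is the method of Geatti and Iannuzzi \cite{GeIa19}. They compute the Levi form of a $K$-invariant function on a Hermitian symmetric space along a flat slice which meets every orbit. There the form splits according to the restricted roots, and its coefficients on the root spaces are difference quotients, controlled by convexity on the slice. They use this to decide when the Levi form is positive. We use it to measure its size, for $K=U(d)\times U(d)$ acting on $d\times d$ matrices. At an invertible matrix $X$, the Levi form $L_X$ of the $p$-th power of the Schatten norm satisfies (Prop.~\ref{BOUND})
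$$L_X(E)\ \ge\ \tfrac{p^2}{4}\,\|X\|_p^{p-2}\|E\|_p^2\qquad\text{for }1\le p\le2,$$
and the reverse inequality for $p\ge2$. For scalars this is an identity.

The theorem is then obtained in three steps. First, as in \cite{Bia97} and \cite{Kem05}, Speicher's central limit theorem reduces it to a matrix model. In our model the elements of $\mathcal H_q$ become matrix-valued holomorphic polynomials $F$ on a Gaussian space $\C^n$, so that Levi forms can be used pointwise. Second, by integrating the slice estimates along the heat flow, we show that all sufficiently regular functions $A$ in the model, holomorphic or not, satisfy (Prop.~\ref{LSI})
$$\Ent(|A|^2)\ \le\ \big(\|\partial A\|+\|\dbar A\|\big)^2 .$$
Third, for $p\ge 2$ we apply this inequality to a regularization of $A=F|F|^{p/2-1}$. The computation on the slice shows that $\|\dbar A\|\le\frac{p-2}{p+2}\|\partial A\|$, just as for scalars, and this yields the differential form of the theorem (Prop.~\ref{STRONGLSI}). The commutative arguments of \cite{Car91} and \cite{Gro99} use $|F|^{p/2}$ instead, which for matrices loses the constant (Rem.~\ref{MODULUS}).

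In the appendix we deduce the sharp complex uniform convexity inequality for the Schatten classes with $1\le p\le2$ (Prop.~\ref{PL}). It extends Haagerup's inequality for $p=1$.

\section{Preliminaries}

Let $Q=(q_{jk})$ be a real symmetric $n\times n$ matrix with entries in $[-1,1]$. Let $Z_1,\dots,Z_n$ be elements of a von Neumann algebra with a faithful normal tracial state $\tau$. We say that they form a {\it $Q$-circular system} if every word $Y_1\cdots Y_\ell$ in the letters $Z_j,Z_j^*$ satisfies
\begin{equation}\label{WICK}
\tau(Y_1\cdots Y_\ell)=\sum_\pi\ \prod_{\{b,b'\}\subset\pi\ \mathrm{crossing}}q_{j(b)j(b')}.
\end{equation}
Here $\pi$ runs over the {\it admissible} pairings of $\{1,\dots,\ell\}$: those in which each pair $b$ joins, in either order, a letter $Z_j$ and a letter $Z_j^*$ with the same index $j=j(b)$. By the Wick formula for $q$-Gaussians (cf.\ \cite{BKS97}), any finite number of the operators $Z_j$ of the introduction form such a system, with all $q_{jk}$ equal to $q$. By (\ref{WICK}), homogeneous polynomials in $Z_1,\dots,Z_n$ of different degrees are orthogonal in $L^2(\tau)$.

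\medskip
Denote by $M_d$ the complex $d\times d$ matrices and by $\tr$ the {\it normalized} trace. Set $|X|=(X^*X)^{1/2}$ and $\|X\|_p=(\tr|X|^p)^{1/p}$. Unitary matrices then have norm one for every $p$. On $\C^n$ write $\partial_j=\partial/\partial z_j$ and $\Delta=\sum_j\partial_j\dbar_j$. Let $\mu_t$ be the measure with density $(\pi t)^{-n}e^{-|z|^2/t}$, which is the heat kernel of $\Delta$, and put $\mu=\mu_1$. For $A\colon\C^n\to M_d$ define
$$\|A\|_{L^p(\mu_t)}=\Big(\int\|A\|_p^p\,d\mu_t\Big)^{1/p},\qquad \|A\|_{L^p}=\|A\|_{L^p(\mu)}.$$
If $R$ takes positive semidefinite values and $c=\int\tr R\,d\mu$, set $\Ent(R)=\int\tr(R\log R)\,d\mu-c\log c$. For a non-zero polynomial $A$ one has
\begin{equation}\label{DNORM}
\frac{d}{dp}\log\|A\|_{L^p}=\frac{\Ent(|A|^p)}{p^2\,\|A\|_{L^p}^p}.
\end{equation}
We use H\"older's inequality in the following form. For functions $a>0$ and $b\ge0$ on a measure space,
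\begin{equation}\label{HOLDER}
\int a^{1-2/p}\,b^2\ \le\ \Big(\int a\Big)^{1-2/p}\Big(\int b^p\Big)^{2/p}\quad\text{if }p\ge2,
\end{equation}
and the reverse inequality holds if $0<p\le2$.

Call a function {\it tempered} if it is smooth and its derivatives of all orders $\ge0$ grow at most polynomially. The complex Hermite polynomials $H_{\alpha\beta}=e^{-\Delta}(z^\alpha\bar z^\beta)$ form an orthogonal basis of $L^2(\mu)$, with squared norms $\alpha!\beta!$. They are eigenfunctions of $\sum_j\partial_j^*\partial_j$ and of $\sum_j\dbar_j^*\dbar_j$, with eigenvalues $|\alpha|$ and $|\beta|$ respectively. Hence a tempered function $A=\sum C_{\alpha\beta}H_{\alpha\beta}$, with $C_{\alpha\beta}\in M_d$, satisfies
\begin{equation}\label{ENERGY}
\begin{aligned}
\|\partial A\|^2&:=\sum_j\|\partial_jA\|_{L^2}^2=\sum_{\alpha,\beta}|\alpha|\,\alpha!\beta!\,\|C_{\alpha\beta}\|_2^2,\\
\|\dbar A\|^2&:=\sum_j\|\dbar_jA\|_{L^2}^2=\sum_{\alpha,\beta}|\beta|\,\alpha!\beta!\,\|C_{\alpha\beta}\|_2^2.
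\end{aligned}
\end{equation}
Write $\dot A(z)=\frac{d}{d\phi}\big|_{\phi=0}A(e^{i\phi}z)$. The Hermite coefficients of $\dot A$ are $i(|\alpha|-|\beta|)C_{\alpha\beta}$, so that
\begin{equation}\label{MOMENT}
\|\partial A\|^2-\|\dbar A\|^2=\im\int\tr(A^*\dot A)\,d\mu .
\end{equation}

\medskip
We now describe the matrix model. Fix signs $\omega_{jk}=\omega_{kj}\in\{\pm1\}$, for $1\le j<k\le n$. In $M_d=M_2^{\otimes n}$ define
$$x_k=\diag(1,\omega_{1k})\otimes\dots\otimes\diag(1,\omega_{k-1,k})\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I\otimes\dots\otimes I.$$
These are Hermitian unitary matrices, and $x_jx_k=\omega_{jk}x_kx_j$ for $j\ne k$. The increasing products $x_J=\prod_{j\in J}x_j$, for $J\subset\{1,\dots,n\}$, form an orthonormal basis of a unital $*$-subalgebra $\mathcal A$ of $M_d$. For $\sigma\in\{\pm1\}^n$ put $V_\sigma=\bigotimes_j\diag(1,\sigma_j)$. Then $V_\sigma x_jV_\sigma=\sigma_jx_j$. We call a function $A\colon\C^n\to M_d$ {\it covariant} if it takes values in $\mathcal A$ and
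$$A(\sigma_1z_1,\dots,\sigma_nz_n)=V_\sigma A(z)V_\sigma\qquad\text{for all }\sigma\text{ and }z.$$

\begin{lem}\label{COV}
$(a)$ The covariant functions form a unital $*$-algebra, which contains the functions $z_jx_j$. If $A$ is covariant and $\psi$ is continuous on $[0,\infty)$, then $A\,\psi(A^*A)$ is covariant.

\noindent
$(b)$ If $A=\sum C_{\alpha\beta}H_{\alpha\beta}$ is tempered and covariant, then so is each term of the series, and each $C_{\alpha\beta}$ is a scalar multiple of a unitary matrix. In particular $\|C_{\alpha\beta}\|_p$ does not depend on $p$.
\end{lem}

\begin{proof}
Statement (a) holds because conjugation by $V_\sigma$ is an automorphism of the $C^*$-algebra $\mathcal A$. Sign changes of the coordinates preserve $\mu$ and multiply $H_{\alpha\beta}$ by $\sigma^{\alpha+\beta}$. Hence $C_{\alpha\beta}=(\alpha!\beta!)^{-1}\int A\overline{H_{\alpha\beta}}\,d\mu$ lies in $\mathcal A$ and satisfies $V_\sigma C_{\alpha\beta}V_\sigma=\sigma^{\alpha+\beta}C_{\alpha\beta}$ for every $\sigma$. It is therefore a multiple of $x_J$, where $J=\{j:\alpha_j+\beta_j\text{ is odd}\}$. This gives (b).
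\end{proof}

The next lemma is a version of the central limit theorem of \cite{Spe92}. We include the proof.

\begin{lem}\label{CLT}
Let $Z=(Z_1,\dots,Z_n)$ be a $Q$-circular system. There is a sequence of models as above, and in each of them an $n$-tuple $Z^{(m)}$ of complex linear covariant functions, such that
$$\|f(Z^{(m)})\|_{L^p}\longrightarrow\|f(Z)\|_p$$
for every polynomial $f$ in $n$ non-commuting variables and every $0<p<\infty$.
\end{lem}

\begin{proof}
Use the index set $\{1,\dots,n\}\times\{1,\dots,m\}$, in any order. Choose the signs independently at random, the sign attached to two distinct indices $(j,s)$ and $(k,t)$ having mean $q_{jk}$. On $\C^{nm}$ define
$$Z_j^{(m)}=m^{-1/2}\sum_{s=1}^m z_{(j,s)}\,x_{(j,s)}.$$
Fix a word $W$ of length $\ell$ in these functions and their adjoints, and expand $\int\tr W\,d\mu$. Each term is the product of $m^{-\ell/2}$, a Gaussian moment of order $\ell$, and the trace of a unitary matrix. It vanishes unless every coordinate occurs as often as its conjugate. So we may assume that $\ell=2h$.

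There are $O(m^{h-1})$ terms with fewer than $h$ distinct indices. They contribute $O(1/m)$, uniformly in the signs. In every other non-zero term each index occurs exactly twice, and this defines an admissible pairing $\pi$. Each $\pi$ arises from $m^h(1+O(1/m))$ terms. Such a term equals $m^{-h}$ times the product of the signs attached to the crossings of $\pi$, and these signs are independent. Hence the expectation of $\int\tr W\,d\mu$ tends to the right-hand side of (\ref{WICK}). A given term shares an index with $O(m^{h-1})$ others and is independent of each of the remaining ones, so the variance is $O(1/m)$. As there are countably many words, we can pass to a subsequence and fix the signs so that all $*$-moments of $Z^{(m)}$ converge to those of $Z$.

Now all moments of the spectral distribution of $|f(Z^{(m)})|^2$ converge to those of the spectral distribution of $|f(Z)|^2$, which has compact support. Therefore the distributions converge weakly. Since their moments of every order are bounded, the integrals of $x^{p/2}$ converge as well.
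\end{proof}

\section{The Levi form of a Schatten norm}

The group $K=U(d)\times U(d)$ acts on $M_d$ by left and right multiplication. Its orbits are those of the isotropy representation of the Hermitian symmetric space $SU(d,d)/S(U(d)\times U(d))$. Each of them meets the slice of matrices
$$S=\diag(s_1,\dots,s_d),\qquad s_i\ge0 .$$
For a smooth real function $\varphi$ with derivative $\psi$, consider
$$\rho(X)=\tr\varphi(X^*X),\qquad\Phi(X)=X\,\psi(X^*X).$$
The function $\rho$ is $K$-invariant and the map $\Phi$ is $K$-equivariant. For $B,C\in M_d$ put
$$h_X(B,C)=\frac{\partial^2}{\partial\zeta\,\partial\bar\zeta}\Big|_{\zeta=0}\rho(X+\zeta B+\bar\zeta C),\qquad L_X(B)=h_X(B,0).$$
Thus $L_X$ is the Levi form of $\rho$ at $X$. By the chain rule, every smooth $A\colon\C^n\to M_d$ satisfies
\begin{equation}\label{CHAIN}
\Delta(\rho\circ A)=D\rho_A(\Delta A)+\sum_jh_A(\partial_jA,\dbar_jA),
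\end{equation}
where $D$ denotes the real differential. For unitary $u,v$ one has $h_{uXv}(uBv,uCv)=h_X(B,C)$, so these forms are determined by their values on the slice.

Write $g^{[1]}(a,b)=(g(a)-g(b))/(a-b)$, with $g^{[1]}(a,a)=g'(a)$. Define real symmetric matrices $k^+$ and $k^-$ by
$$k^+_{ij}=(x\psi)^{[1]}(s_i^2,s_j^2),\qquad k^-_{ij}=s_is_j\,\psi^{[1]}(s_i^2,s_j^2),$$
where $x\psi$ is the function $x\mapsto x\psi(x)$. The case $C=0$ of (ii) below is the counterpart, in linear coordinates, of \cite{GeIa19}, Prop.~3.1. Since we also need the coefficients $k^-$, we derive it directly.

\begin{prop}\label{SLICE}
Assume that $\varphi$ is smooth near $s_1^2,\dots,s_d^2$. Then
\begin{itemize}
\item[(i)] $\big(D\Phi_S(E)\big)_{ij}=k^+_{ij}E_{ij}+k^-_{ij}\overline{E_{ji}}$,
\smallskip
\item[(ii)] $h_S(B,C)=\frac1d\sum_{i,j}\Big(k^+_{ij}\big(|B_{ij}|^2+|C_{ji}|^2\big)+2k^-_{ij}\re(B_{ij}C_{ji})\Big)$.
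\end{itemize}
\end{prop}

\begin{proof}
(i) The derivative of $X^*X$ at $S$ in the direction $E$ has entries $s_iE_{ij}+s_j\overline{E_{ji}}$. The derivative of the matrix function $\psi$ at $S^2$ multiplies the $(i,j)$ entry by $\psi^{[1]}(s_i^2,s_j^2)$ (\cite{Bha97}, Thm.~V.3.3). Therefore
$$\big(D\Phi_S(E)\big)_{ij}=E_{ij}\psi(s_j^2)+s_i\,\psi^{[1]}(s_i^2,s_j^2)\big(s_iE_{ij}+s_j\overline{E_{ji}}\big).$$
Now use $\psi(b)+a\psi^{[1]}(a,b)=(x\psi)^{[1]}(a,b)$.

(ii) One has $D\rho_X(E)=2\re\tr(\Phi(X)^*E)$. By (i), the quadratic term in the Taylor expansion of $\rho(S+E)$ is
$$\re\tr\big(D\Phi_S(E)^*E\big)=\frac1d\sum_{i,j}\big(k^+_{ij}|E_{ij}|^2+k^-_{ij}\re(E_{ij}E_{ji})\big).$$
Substitute $E=\zeta B+\bar\zeta C$, take the coefficient of $|\zeta|^2$, and use the symmetry of $k^\pm$.
\end{proof}

\begin{lem}\label{DIL}
Let $\psi(x)=c\,(x+\eps)^{(\nu-1)/2}$, with $c,\eps>0$ and $\nu\ge1$. Then
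$$0\le k^-_{ij}\le\frac{\nu-1}{\nu+1}\,k^+_{ij}\qquad\text{for all }i,j.$$
\end{lem}

\begin{proof}
By symmetry and continuity we may assume that $s=s_i>t=s_j>0$. Put $g(s)=s\psi(s^2)$. Then
$$k^+_{ij}+k^-_{ij}=\frac{g(s)-g(t)}{s-t},\qquad k^+_{ij}-k^-_{ij}=\frac{g(s)+g(t)}{s+t}>0 .$$
With $a=\frac12\log(s/t)$ and $b=\frac12\log(g(s)/g(t))$, this gives
$$\frac{k^+_{ij}+k^-_{ij}}{k^+_{ij}-k^-_{ij}}=\frac{\tanh b}{\tanh a}.$$
The quantity $sg'(s)/g(s)=1+(\nu-1)s^2/(s^2+\eps)$ lies in $[1,\nu]$, so $a\le b\le\nu a$. Since $\tanh$ is increasing and concave on $[0,\infty)$, the above quotient lies in $[1,\nu]$. This is the assertion.
\end{proof}

For $p\ge1$ and $\eps>0$ we regularize $\|X\|_p^p$ by
$$\rho_{p,\eps}(X)=\tr\,(X^*X+\eps)^{p/2}.$$
This function and the maps $\Phi$ arising from Lemma \ref{DIL} are tempered on $M_d$. Indeed, derivatives of matrix functions are given by divided differences, and all derivatives of a power of $x+\eps$ grow at most polynomially on $[0,\infty)$. For $p\ge2$ and $\eta>0$ set
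\begin{equation}\label{KAPPA}
\kappa_+=\frac p2+\Big(\frac p2-1\Big)\eta,\qquad\kappa_-=\frac p2+\Big(\frac p2-1\Big)\eta^{-1}.
\end{equation}
The averaging in the next proof is modelled on the treatment of the real Hessian by Ball, Carlen and Lieb \cite{BCL94} (see also \cite{RiXu16}).

\begin{prop}\label{BOUND}
Let $\rho=\rho_{p,\eps}$ and let $X,B,C\in M_d$.
\begin{itemize}
\item[(i)] If $1\le p\le2$, then $L_X(B)\ge\frac{p^2}4\,\rho(X)^{1-2/p}\|B\|_p^2$.
\smallskip
\item[(ii)] If $p\ge2$, then $L_X(B)\le\frac{p^2}4\,\rho(X)^{1-2/p}\|B\|_p^2$.
\smallskip
\item[(iii)] If $p\ge2$ and $\eta>0$, then $h_X(B,C)\le\frac p2\,\rho(X)^{1-2/p}\big(\kappa_+\|B\|_p^2+\kappa_-\|C\|_p^2\big)$.
\end{itemize}
\end{prop}

\begin{proof}
All statements are $K$-invariant, so let $X=S$. Put $\theta=1-2/p$ and $\varphi(x)=(x+\eps)^{p/2}$. Let $R=\varphi(S^2)$, with diagonal entries $R_i>0$. Then $\tr R=\rho(S)$.

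(i) Here $-1\le\theta\le0$. One has $x\psi=\frac p2\varphi-\eps\psi$, and $\psi$ is non-increasing. Hence $k^+_{ij}\ge\frac p2\varphi^{[1]}(s_i^2,s_j^2)$. The inverse function of $\varphi$ has derivative $\frac2py^{-\theta}$, which is concave. So
$$\frac1{\varphi^{[1]}(s_i^2,s_j^2)}=\frac2p\int_0^1\big(tR_i+(1-t)R_j\big)^{-\theta}dt\le\frac2p\Big(\frac{R_i+R_j}2\Big)^{-\theta}.$$
Let $T$ be the operator $Y\mapsto\frac12(RY+YR)$ on $M_d$. It is positive definite for the inner product $\langle Y,Y'\rangle=\tr(Y'^*Y)$, and the matrix units are eigenvectors with eigenvalues $(R_i+R_j)/2$. By Proposition \ref{SLICE}(ii) we have shown that
\begin{equation}\label{LT}
L_S(B)\ge\frac{p^2}4\,\langle T^\theta B,B\rangle .
\end{equation}

Write $B=\sum_kb_ku_kv_k^*$, where $b_k\ge0$ and $(u_k)$, $(v_k)$ are orthonormal bases of $\C^d$. For $\sigma\in\{\pm1\}^d$ the operator
$$W_\sigma Y=\Big(\sum_k\sigma_ku_ku_k^*\Big)\,Y\,\Big(\sum_k\sigma_kv_kv_k^*\Big)$$
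is a self-adjoint unitary which fixes $B$. Let $T_0$ be the average of $W_\sigma TW_\sigma$ over all $\sigma$. Then $T_0Y=\frac12(R'Y+YR'')$, where $R'$ and $R''$ are the diagonal parts of $R$ in the bases $(u_k)$ and $(v_k)$. In particular $u_kv_k^*$ is an eigenvector of $T_0$, with eigenvalue
$$m_k=\tfrac12\big(u_k^*Ru_k+v_k^*Rv_k\big),\qquad\text{and}\qquad\frac1d\sum_km_k=\rho(S).$$
The function $y^\theta$ is operator convex on $(0,\infty)$ (\cite{Bha97}, Ch.~V). Together with the reverse form of (\ref{HOLDER}), this gives
$$\langle T^\theta B,B\rangle=2^{-d}\sum_\sigma\big\langle(W_\sigma TW_\sigma)^\theta B,B\big\rangle\ge\langle T_0^\theta B,B\rangle=\frac1d\sum_km_k^\theta b_k^2\ge\rho(S)^\theta\|B\|_p^2 .$$
Combining this with (\ref{LT}) proves (i).

(ii) Now $0\le\theta<1$. The function $\psi$ is non-decreasing, $y^{-\theta}$ is convex, $y^\theta$ is operator concave, and (\ref{HOLDER}) holds as written. Each inequality in the proof of (i) is therefore reversed.

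(iii) Lemma \ref{DIL} applies with $\nu=p-1$ and gives $0\le k^-_{ij}\le\theta k^+_{ij}$. Hence
$$2k^-_{ij}\re(B_{ij}C_{ji})\le\theta k^+_{ij}\big(\eta|B_{ij}|^2+\eta^{-1}|C_{ji}|^2\big).$$
By Proposition \ref{SLICE}(ii) it follows that $h_S(B,C)\le(1+\theta\eta)L_S(B)+(1+\theta\eta^{-1})L_S(C)$. Now apply (ii), noting that $\frac p2(1+\theta\eta^{\pm1})=\kappa_\pm$.
\end{proof}

\section{Levi form bounds vs.\ strong hypercontractivity}

We begin by integrating Proposition \ref{BOUND} along the heat flow. The use of this flow for hypercontractivity goes back to Neveu \cite{Nev76}. No covariance is needed in the first statement.

\begin{prop}\label{CHAOS}
Let $A=\sum C_{\alpha\beta}H_{\alpha\beta}$ and $F=\sum C_\alpha z^\alpha$ be polynomials on $\C^n$ with coefficients in $M_d$.
\begin{itemize}
\item[(i)] If $p\ge2$ and $\eta>0$, then $\ \|A\|_{L^p}^2\le\sum\alpha!\beta!\,\kappa_+^{|\alpha|}\kappa_-^{|\beta|}\,\|C_{\alpha\beta}\|_p^2$.
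\smallskip
\item[(ii)] If $1\le p\le2$, then $\ \|F\|_{L^p}^2\ge\sum\alpha!\,(p/2)^{|\alpha|}\,\|C_\alpha\|_p^2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For a polynomial $P=\sum C_{\alpha\beta}z^\alpha\bar z^\beta$ write $P_t=e^{-t\Delta}P$. Then $P_1=A$, and the map $P\mapsto P_t$ commutes with $\partial_j$ and $\dbar_j$. Set
$$u(t)=\int\rho_{p,\eps}(P_t)\,d\mu_t,\qquad e(t)=\sum_j\Big(\kappa_+\|\partial_jP_t\|^2_{L^p(\mu_t)}+\kappa_-\|\dbar_jP_t\|^2_{L^p(\mu_t)}\Big).$$
The function $u$ is positive, and it tends to $\rho_{p,\eps}(C_{00})$ as $t\to0$. As the integrand is tempered, we may differentiate and integrate by parts. Since $(\partial_t+\Delta)P_t=0$, formula (\ref{CHAIN}) gives
$$u'(t)=\int(\partial_t+\Delta)\big(\rho_{p,\eps}(P_t)\big)\,d\mu_t=\sum_j\int h_{P_t}(\partial_jP_t,\dbar_jP_t)\,d\mu_t .$$
By Proposition \ref{BOUND}(iii) and (\ref{HOLDER}) we get $u'\le\frac p2u^{1-2/p}e$, that is, $(u^{2/p})'\le e$. Integrating and letting $\eps\to0$, we obtain
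\begin{equation}\label{RECUR}
\|P_t\|^2_{L^p(\mu_t)}\le\|C_{00}\|_p^2+\int_0^te(s)\,ds .
\end{equation}

Put $w_{\alpha\beta}=\alpha!\beta!\,\kappa_+^{|\alpha|}\kappa_-^{|\beta|}\|C_{\alpha\beta}\|_p^2$. We show by induction on the degree of $P$ that
\begin{equation}\label{INDUCT}
\|P_t\|^2_{L^p(\mu_t)}\le\sum_{\alpha,\beta}w_{\alpha\beta}\,t^{|\alpha|+|\beta|}\qquad\text{for all }t>0.
\end{equation}
For constants there is equality. The induction hypothesis, applied to $\partial_jP$ and $\dbar_jP$, gives
$$\kappa_+\|\partial_jP_s\|^2_{L^p(\mu_s)}\le\sum\alpha_jw_{\alpha\beta}\,s^{|\alpha|+|\beta|-1},\qquad\kappa_-\|\dbar_jP_s\|^2_{L^p(\mu_s)}\le\sum\beta_jw_{\alpha\beta}\,s^{|\alpha|+|\beta|-1}.$$
Hence $e(s)\le\sum(|\alpha|+|\beta|)\,w_{\alpha\beta}\,s^{|\alpha|+|\beta|-1}$, and (\ref{RECUR}) yields (\ref{INDUCT}). Statement (i) is the case $t=1$.

(ii) Take $P=F$. Then $P_t=F$ and $\dbar_jF=0$, so $u'(t)=\sum_j\int L_F(\partial_jF)\,d\mu_t$. Proposition \ref{BOUND}(i) and the reverse form of (\ref{HOLDER}) now lead to
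$$\|F\|^2_{L^p(\mu_t)}\ge\|C_0\|_p^2+\frac p2\int_0^t\sum_j\|\partial_jF\|^2_{L^p(\mu_s)}\,ds .$$
The same induction applies, with reversed inequalities and with $p/2$ in place of $\kappa_+$.
\end{proof}

\begin{prop}\label{LSI}
Every tempered covariant function $A$ satisfies
$$\Ent(|A|^2)\le\big(\|\partial A\|+\|\dbar A\|\big)^2 .$$
\end{prop}

\begin{proof}
Assume first that $A$ is a non-zero polynomial, and fix $\eta>0$. By Lemma \ref{COV}(b), the norms $\|C_{\alpha\beta}\|_p$ in Proposition \ref{CHAOS}(i) equal $\|C_{\alpha\beta}\|_2$. At $p=2$ one has $\kappa_\pm=1$, and the two sides of that inequality agree. We can therefore compare their right derivatives at $p=2$. By (\ref{DNORM}), (\ref{ENERGY}) and (\ref{KAPPA}) this gives
$$\tfrac12\Ent(|A|^2)\le\tfrac12(1+\eta)\|\partial A\|^2+\tfrac12(1+\eta^{-1})\|\dbar A\|^2 .$$
The infimum over $\eta$ is the desired inequality.

In general, let $A_m$ be the sum of the terms of degree at most $m$ in the Hermite series of $A$. It is a covariant polynomial, and $\|\partial A_m\|\le\|\partial A\|$, $\|\dbar A_m\|\le\|\dbar A\|$ by (\ref{ENERGY}). Moreover $A_m\to A$ in $L^2$, and almost everywhere along a subsequence. Since $x\log x$ is bounded below, Fatou's lemma completes the proof.
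\end{proof}

For a holomorphic function $F$ on $\C^n$ write $NF=\sum_jz_j\partial_jF$, so that $\dot F=iNF$.

\begin{prop}\label{STRONGLSI}
Let $F$ be a covariant holomorphic polynomial and let $p\ge2$. Then
$$\Ent(|F|^p)\le\frac p2\,\re\int\tr\big(|F|^{p-2}F^*NF\big)\,d\mu .$$
\end{prop}

\begin{proof}
Put $\nu=p/2$ and $\psi(x)=(x+\eps)^{(\nu-1)/2}$. Define
$$Y=\psi(F^*F),\qquad A=FY=\Phi\circ F .$$
The function $A$ is tempered, and it is covariant by Lemma \ref{COV}(a).

We first compare $\dbar A$ with $\partial A$. Fix a point $z$ and an index $l$. Choose unitary matrices $u,v$ such that $uF(z)v=S$ lies on the slice, and let $E=u\,\partial_lF(z)\,v$. By equivariance $uAv=\Phi(uFv)$. As $F$ is holomorphic, Proposition \ref{SLICE}(i) shows that
$$\big(u\,\partial_lA(z)\,v\big)_{ij}=k^+_{ij}E_{ij},\qquad\big(u\,\dbar_lA(z)\,v\big)_{ij}=k^-_{ij}\overline{E_{ji}} .$$
Lemma \ref{DIL} and the symmetry of $k^\pm$ give $\|\dbar_lA(z)\|_2\le\frac{\nu-1}{\nu+1}\|\partial_lA(z)\|_2$. Hence $\|\dbar A\|\le\frac{\nu-1}{\nu+1}\|\partial A\|$, or equivalently
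$$\|\partial A\|+\|\dbar A\|\le\nu\big(\|\partial A\|-\|\dbar A\|\big).$$
By Proposition \ref{LSI} and (\ref{MOMENT}) it follows that
\begin{equation}\label{ALMOST}
\Ent(|A|^2)\le\nu\big(\|\partial A\|^2-\|\dbar A\|^2\big)=\frac p2\,\im\int\tr(A^*\dot A)\,d\mu .
\end{equation}

Next, $\dot A=\dot FY+F\dot Y$, and so $\tr(A^*\dot A)=\tr(Y^2F^*\dot F)+\tr(YF^*F\,\dot Y)$. The last trace is real, because $YF^*F$ and $\dot Y$ are Hermitian. Therefore
$$\im\tr(A^*\dot A)=\re\tr\big((|F|^2+\eps)^{p/2-1}F^*NF\big).$$
Also $|A|^2=|F|^2(|F|^2+\eps)^{p/2-1}$. For $\eps\le1$ all the integrands in (\ref{ALMOST}) are thus bounded by a fixed polynomial in $|z|$, and we may let $\eps\to0$.
\end{proof}

\begin{remark}\label{MODULUS}
A scalar holomorphic function satisfies $\big|\partial|F|\big|=\frac12|\partial F|$ off its zero set. This is the source of the gain in the commutative case, and it fails for matrices. For $F(z)=\left(\begin{smallmatrix}1&z\\0&\delta\end{smallmatrix}\right)$ with $\delta>0$, one has $\partial|F|=(1+\delta)^{-1}\partial F$ at $z=0$. This is why the above proof keeps the unitary part of $F$, and needs an inequality which treats $\partial$ and $\dbar$ separately.
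\end{remark}

\begin{prop}\label{MODEL}
Let $F$ be a covariant holomorphic polynomial, and write $F_\lambda(z)=F(\lambda z)$. Let $1\le p\le r<\infty$ with $r\ge2$, and let $0<\lambda\le\sqrt{p/r}$. Then $\|F_\lambda\|_{L^r}\le\|F\|_{L^p}$.
\end{prop}

\begin{proof}
The norms increase with the exponent. After enlarging $r$ we may assume that $\lambda=\sqrt{p/r}$, and also that $F\neq0$.

For $p\ge2$ we follow the differentiation argument of Gross \cite{Gro75}. For $p\le s\le r$ let $G=G(s)=F_{\sqrt{p/s}}$. This is a non-zero covariant holomorphic polynomial, and $dG/ds=-NG/(2s)$. The function $(s,X)\mapsto\tr|X|^s$ is of class $C^1$, with polynomially bounded derivatives for $s\in[p,r]$. Its differential in $X$ is $E\mapsto s\re\tr(|X|^{s-2}X^*E)$. Using (\ref{DNORM}) we find
$$\frac d{ds}\log\|G(s)\|_{L^s}=\frac1{s^2\|G\|_{L^s}^s}\Big(\Ent(|G|^s)-\frac s2\,\re\int\tr\big(|G|^{s-2}G^*NG\big)\,d\mu\Big).$$
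This is non-positive by Proposition \ref{STRONGLSI}, so $\|G(r)\|_{L^r}\le\|G(p)\|_{L^p}$.

Now let $1\le p<2$ and write $F=\sum C_\alpha z^\alpha=\sum C_\alpha H_{\alpha0}$. Apply the case just proved, with exponents $2$ and $r$, and then Lemma \ref{COV}(b) and Proposition \ref{CHAOS}(ii). This gives
$$\big\|F_{\sqrt{p/r}}\big\|_{L^r}^2\le\big\|F_{\sqrt{p/2}}\big\|_{L^2}^2=\sum\alpha!\,(p/2)^{|\alpha|}\|C_\alpha\|_p^2\le\|F\|_{L^p}^2 .$$
\end{proof}

We can now prove the main result. The theorem of the introduction is the case $q_{jk}=q$ and $\lambda=e^{-t}$, since every element of $\mathcal H_q$ involves finitely many generators.

\begin{theorem}\label{MAIN}
Let $Z=(Z_1,\dots,Z_n)$ be a $Q$-circular system. Let $1\le p\le r<\infty$ with $r\ge2$, and let $\lambda>0$. The inequality
\begin{equation}\label{SHC}
\|f(\lambda Z)\|_r\le\|f(Z)\|_p
\end{equation}
holds for every polynomial $f$ in $n$ non-commuting variables if and only if $\lambda^2\le p/r$.
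\end{theorem}

\begin{proof}
Let $\lambda^2\le p/r$ and take $Z^{(m)}$ as in Lemma \ref{CLT}. The function $F=f(Z^{(m)})$ is a covariant holomorphic polynomial. Since $Z^{(m)}$ is complex linear, $F_\lambda=f(\lambda Z^{(m)})$. Apply Proposition \ref{MODEL} and let $m\to\infty$.

Conversely, by (\ref{WICK}) one has $\tau(Z_1)=\tau(Z_1^2)=0$ and $\tau(Z_1^*Z_1)=1$. For small real $\delta$, the binomial series for $\big(1+\delta(Z_1+Z_1^*)+\delta^2Z_1^*Z_1\big)^{p/2}$ gives
$$\|1+\delta Z_1\|_p=1+\frac p4\,\delta^2+O(\delta^3).$$
So (\ref{SHC}) for $f(Z)=1+\delta Z_1$ forces $r\lambda^2\le p$.
\end{proof}

\begin{cor}\label{CONSEQ}
Let $f=\sum_mf_m$ be a polynomial in a $Q$-circular system, with $f_m$ homogeneous of degree $m$.
\begin{itemize}
\item[(i)] If $\|f\|_2=1$, then $\tau(|f|^2\log|f|^2)\le\sum_mm\|f_m\|_2^2$.
\item[(ii)] If $1\le p\le r<\infty$ and $r\ge2$, then $\|f_m\|_r\le(r/p)^{m/2}\|f_m\|_p$.
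\end{itemize}
\end{cor}

\begin{proof}
For $r\ge2$, Theorem \ref{MAIN} gives $\|f\|_r^2\le\sum_m(r/2)^m\|f_m\|_2^2$, with equality at $r=2$. Differentiating at $r=2$ proves (i). Statement (ii) is (\ref{SHC}) for $f_m$ and $\lambda=\sqrt{p/r}$.
\end{proof}

\begin{remark}\label{RANGE}
For $q=-1$ one can take two Pauli matrices as $G_1$ and $G_1'$. Then $Z_1=\left(\begin{smallmatrix}0&\sqrt2\\0&0\end{smallmatrix}\right)$ and $\|Z_1\|_p^2=2^{1-2/p}$. For $f(Z)=Z_1$ and $\lambda^2=p/r$, inequality (\ref{SHC}) reads $g(r)\le g(p)$, where
$$g(p)=2^{-2/p}/p .$$
This function increases strictly up to $2\log2$ and decreases strictly afterwards, and $g(1)=g(2)=1/4$. Hence (\ref{SHC}) fails for $0<p<1$ and $r=2$, and also for $p=1<r<2$. We do not determine the optimal $\lambda$ when $p<1$ or $r<2$.
\end{remark}

\section{Appendix: the best constant in the complex uniform convexity of the Schatten classes}

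Complex uniform convexity in the mean was introduced by Davis, Garling and Tomczak-Jaegermann \cite{DGT84}. Their paper contains the case $p=1$ of the next proposition, which is due to Haagerup. Blower and Ransford \cite{BlRa04} approached this property through the Laplacian of the Schatten norm on complex lines, and reproved it for $1\le p\le2$ (see \cite{XZL26} for a recent application). Proposition \ref{BOUND} gives the optimal constant, which we have not found in the literature for $1<p<2$.

\begin{prop}\label{PL}
Let $X$ and $B$ belong to the Schatten class of exponent $p$. If $1\le p\le2$, then
\begin{equation}\label{PLINEQ}
\Big(\frac1{2\pi}\int_0^{2\pi}\|X+e^{i\phi}B\|_p^p\,d\phi\Big)^{2/p}\ \ge\ \|X\|_p^2+\frac p2\,\|B\|_p^2 .
\end{equation}
For $2\le p<\infty$ the reverse inequality holds. In both cases the constant $p/2$ is optimal.
\end{prop}

\begin{proof}
By density we may assume that $X,B\in M_d$, and by homogeneity we may normalize the trace. Let $1\le p\le2$. The function
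$$u(\zeta)=\frac1{2\pi}\int_0^{2\pi}\rho_{p,\eps}(X+e^{i\phi}\zeta B)\,d\phi$$
is smooth, positive and radial on $\C$. Proposition \ref{BOUND}(i) and the reverse form of (\ref{HOLDER}) give $\partial\dbar u\ge\frac{p^2}4u^{1-2/p}\|B\|_p^2$. Since $y^{2/p}$ is convex,
$$\partial\dbar\big(u^{2/p}\big)\ge\frac2p\,u^{2/p-1}\,\partial\dbar u\ge\frac p2\,\|B\|_p^2 .$$
So $u^{2/p}-\frac p2\|B\|_p^2|\zeta|^2$ is radial and subharmonic, and its value at $1$ is at least its value at $0$. Now let $\eps\to0$. For $p\ge2$ use Proposition \ref{BOUND}(ii); each step is reversed. Optimality follows from the scalar case $X=1$, $B\to0$.
\end{proof}

\begin{exa}
Inequality (\ref{PLINEQ}) does not extend to $0<p<1$. In $M_2$ take
$$X=\begin{pmatrix}1&0\\0&\delta\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad0<\delta<1 .$$
Proposition \ref{SLICE} applies at $X$ with $\varphi(x)=x^{p/2}$ and gives $L_X(B)=\frac p2\cdot\frac{1-\delta^p}{1-\delta^2}$. Suppose that (\ref{PLINEQ}) holds with a constant $c$ in place of $p/2$. Apply it to $X$ and $tB$, and compare the terms of order $t^2$. Since $\|B\|_p=1$, one obtains
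$$c\le\frac2p\,\|X\|_p^{2-p}L_X(B)=\Big(\frac{1+\delta^p}2\Big)^{2/p-1}\,\frac{1-\delta^p}{1-\delta^2}.$$
Letting $\delta\to0$ gives $c\le2^{1-2/p}=2p\,g(p)$, with $g$ as in Remark \ref{RANGE}. For $p<1$ this is smaller than $p/2$.
\end{exa}

\end{document}
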